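\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clR}{\mathcal{R}}
\newcommand{\clU}{\mathcal{U}}
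\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\restriction}}
\newcommand{\LL}{\langle}
\newcommand{\RR}{\rangle}

\title{Super Black Boxes: all colorings, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be regular and $\lambda=\cf(2^\mu)$. The main theorem of Shelah's \emph{Super Black Boxes Revisited} states that, under mild assumptions, every ladder system on a stationary $S\subseteq S^\lambda_\kappa$ can be thinned to one with a black box for continuous colorings. We show that this needs a further hypothesis, and that with it the continuity can be dropped.
\begin{itemize}
\item If $\bfU_\kappa(\chi)<2^\mu$ for all $\chi<2^\mu$, and the number of colors is suitably small, we get a black box for \emph{all} colorings. Under SCH this omits only the case $2^\mu=\chi^+$ with $\cf(\chi)=\kappa$.
\item In the omitted case the stated theorem is consistently false, even for regular $\mu$ and even if the ladders may be chosen freely.
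\item If $2^\mu$ is the successor of a regular cardinal and $\mu\ge\beth_\omega(\kappa+\theta)$, then $S^\lambda_\kappa$ carries closed ladders with a black box for all $\theta$-colorings. This holds for every regular $\kappa$, including $\aleph_0$ and $\aleph_1$.
\end{itemize}
\end{abstract}

\maketitle

\centerline{\textbf{Annotated Content}}
\medskip

\noindent\textbf{\S0. Introduction}

\noindent\textbf{\S1. The framework}
\begin{quotation}
(It is enough to have fewer than $2^\mu$ guesses at each point.)
\end{quotation}

\noindent\textbf{\S2. The Black Box for all colorings}
\begin{quotation}
(The two positive theorems.)
\end{quotation}

\noindent\textbf{\S3. Meeting requirements on a non-reflecting set}
\begin{quotation}
(A forcing at the successor of a singular, preserving GCH.)
\end{quotation}

\noindent\textbf{\S4. Can the Black Box fail at $\cf(2^\mu)$?}
\begin{quotation}
(It can, with $\mu$ regular.)
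\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

This paper continues Shelah's \cite{775} and \cite{1268}. The first gives Super Black Boxes at $\cf(2^\mu)$ for most cofinalities $\kappa$. The second aims at every $\kappa$, at the price of restricting the colorings.

\begin{definition}\label{def}
Let $\kappa<\lambda$ be regular and $S^\lambda_\kappa=\{\delta<\lambda:\cf(\delta)=\kappa\}$.

\noindent 1) A \emph{ladder system} on $S\subseteq S^\lambda_\kappa$ is a sequence $\bar C=\LL C_\delta:\delta\in S\RR$ with each $C_\delta$ unbounded in $\delta$ and of order type $\kappa$. It is \emph{closed} when each $C_\delta$ is a club of $\delta$. For $A\in[\kappa]^\kappa$, the system $\bar C^A$ is given by $C^A_\delta=\{\beta\in C_\delta:\otp(C_\delta\cap\beta)\in A\}$.

\noindent 2) $\BB(\bar C,\partial,\theta)$ means: for all $F_\delta:{}^{C_\delta}\partial\to\theta$ ($\delta\in S$) there is $\bar c\in{}^S\theta$ such that, for each $f:\lambda\to\partial$, the set $\{\delta\in S:F_\delta(f\rest C_\delta)=c_\delta\}$ is stationary.

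\noindent 3) For infinite $\sigma\le\chi$, $\bfU_\sigma(\chi)$ is the least size of a family $\clU\subseteq[\chi]^\sigma$ such that each member of $[\chi]^\sigma$ meets some member of $\clU$ in $\sigma$ points.

\noindent 4) $\theta\geq 2$ is \emph{$\mu$-small} when $2^\sigma\le\mu=\bfU_\sigma(\mu)$ for some infinite $\sigma\ge\theta$. This holds if $\mu^{\theta+\aleph_0}=\mu$, or if $\beth_\omega(\theta+\aleph_0)\le\mu$ (by \ref{facts}(1)).
\end{definition}

Theorem 0.4 of \cite{1268} is the following assertion.

\begin{enumerate}
\item[$\boxplus$] Suppose $\kappa$ is regular, $\mu\ge\theta=\theta^{2^\kappa}$, and $|\alpha|^\kappa\le\mu$ for $\alpha<\mu$. Let $\lambda=\cf(2^\mu)$, let $\bar C'$ be a ladder system on a stationary $S\subseteq S^\lambda_\kappa$, and let $C^\bullet_\beta\subseteq\beta$ satisfy $2^{|C^\bullet_\beta|}\le2^\mu$ for $\beta<\lambda$. Then there are unbounded $C_\delta\subseteq C'_\delta$ with this property. Given $F_\beta:{}^{C^\bullet_\beta}(2^\mu)\to\theta$, there are $c_{\delta,\beta}<\theta$ such that for each $\eta\in{}^\lambda(2^\mu)$, stationarily many $\delta\in S$ satisfy $F_\beta(\eta\rest C^\bullet_\beta)=c_{\delta,\beta}$ for all $\beta\in C_\delta$.
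\end{enumerate}

Our first theorem strengthens the conclusion of $\boxplus$ to arbitrary colorings (see \ref{recover}), under an added assumption $(A)(c)$.

\begin{theorem}\label{main1}
If $(A)$ then $(B)$, where:
\begin{enumerate}[$(A)$]
\item
\begin{enumerate}[$(a)$]
\item $\kappa$ is regular, $2^\kappa\le\mu$ and $\lambda=\cf(2^\mu)$.
\item $\bar C$ is a ladder system on a stationary $S\subseteq S^\lambda_\kappa$.
\item $\bfU_\kappa(\chi)<2^\mu$ whenever $\kappa\le\chi<2^\mu$.
\end{enumerate}
\item For some $A\in[\kappa]^\kappa$, we have $\BB(\bar C^A,2^\mu,\theta)$ for every $\mu$-small $\theta$. If $\chi^\kappa<2^\mu$ for all $\chi<2^\mu$, then $A=\kappa$ works.
\end{enumerate}
\end{theorem}

For $\mu\ge\beth_\omega$, clause $(A)(c)$ holds for all large enough regular $\kappa<\beth_\omega$. Under SCH it can fail only if $2^\mu=\chi^+$ with $\cf(\chi)=\kappa$ (see \ref{when}). The second theorem shows that these exceptions are real.

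\begin{theorem}\label{main2}
If $(A)$ then $(B)$, where:
\begin{enumerate}[$(A)$]
\item GCH holds, $\kappa<\mu$ are regular, $\chi>\mu$ has cofinality $\kappa$, $\square_\chi$ holds, and $\lambda=\chi^+$.
\item In some forcing extension with the same cofinalities and no new sequences of ordinals of length $<\mu$:
\begin{enumerate}[$(a)$]
\item $\mu^{<\mu}=\mu$ and $2^\mu=\lambda$.
\item There is a stationary $S\subseteq S^\lambda_\kappa$ with the following property. If $C_\delta$ is unbounded in $\delta$ and $c_\delta:C_\delta\to2$ for $\delta\in S$, then some $g:\lambda\to2$ differs from $c_\delta$ on an unbounded subset of $C_\delta$, for every $\delta\in S$.
\end{enumerate}
\end{enumerate}
\end{theorem}

So $\BB(\bar C,2,2^\kappa)$ fails there for every ladder system on $S$. It follows that $\boxplus$ is not a theorem of ZFC, if ZFC is consistent. For example, it can fail for $\kappa=\aleph_0$, $\theta=\aleph_2$, $\mu=\aleph_3$ (see \ref{false}).

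The set $S$ in \ref{main2} does not reflect. On reflecting sets we can do without \ref{main1}$(A)(c)$, for every cofinality.

\begin{theorem}\label{main3}
If $(A)$ then $(B)$, where:
\begin{enumerate}[$(A)$]
\item
\begin{enumerate}[$(a)$]
\item $\kappa$ is regular, $\theta\ge2$ and $\beth_\omega(\kappa+\theta)\le\mu$.
\item $\lambda=2^\mu=\rho^+$, and either $\rho$ is regular or $\square_\rho$ holds.
\end{enumerate}
\item For all large enough regular $\sigma<\beth_\omega(\kappa+\theta)$: if $S\subseteq S^\lambda_\kappa$ reflects at stationarily many points of cofinality $\sigma$, then $S$ carries a closed ladder system $\bar C$ with $\BB(\bar C,2^\mu,\theta)$. In particular this holds for $S=S^\lambda_\kappa$.
\end{enumerate}
\end{theorem}

\begin{conclusion}\label{exist}
Let $\kappa$ be regular and $\theta\ge2$. Then $\BB(\bar C,\lambda,\theta)$ holds for some regular $\lambda$ and some closed ladder system on $S^\lambda_\kappa$, except possibly when \emph{every} $\mu\ge\beth_\omega(\kappa+\theta)$ satisfies both of the following.
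\begin{enumerate}[$(a)$]
\item $2^\mu=\chi^\kappa$ for some $\chi<2^\mu$.
\item $2^\mu$ is a limit cardinal, or the successor of a singular $\rho$ at which $\square_\rho$ fails.
\end{enumerate}
\end{conclusion}

\begin{discussion}
1) \emph{Earlier work.} The main claim of \cite{775} assumes that the ladders have few initial segments, and that trees with $<2^\mu$ nodes have $<2^\mu$ branches of length $\kappa$. It contains the case $\kappa=\aleph_0$ of \ref{main1}. For uncountable $\kappa$, Theorem \ref{main1} allows any $S$ and any ladders. The thinning to $\bar C^A$ comes from \cite[2.10]{1268}.

In \cite{829} all but finitely many $\kappa<\beth_\omega$ are covered. For $\kappa=\aleph_0$, the valid results we know of need either \ref{exist}$(a)$ to fail, as in \cite{775} and \cite{CIR}, or an instance of GCH, as in \cite{922}. Theorem \ref{main3} needs neither; it allows e.g.\ $2^\mu=\chi^{\aleph_0}=\chi^{++}<2^{\chi^+}$. With $2^{\aleph_0}$ colors it gives new cases of the diamond on ladders of type $\omega$ studied in \cite{CIR}.

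Using squares and reflection to pass from one cofinality to a smaller one goes back to \cite{186}; see \cite[\S1]{Ri} for later work of Zeman and Rinot. The iteration in \S3, with its trees of conditions, is a variant of those of \cite{186} and \cite{667}. What we add is the use of shifts, which handles all ladder systems at once, and the passage to a regular $\mu$ in \S4.

\smallskip\noindent
2) \emph{What is not proved.} The abstract of \cite{1268} announces that in ZFC every pair $(\kappa,\theta)$ has a black box at some $\lambda$. The argument there goes through $\boxplus$. We neither prove nor refute this statement, and \ref{exist} is as close as we get. The remaining case resembles Shelah's question on diamond at the successor of a singular \cite[Question 1]{Ri}. We do not treat $\theta\le\mu$ that are not $\mu$-small. We make no claim about \cite[\S3--4]{1268}.
\end{discussion}

\section{The framework}

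We write $\acc(e)$ for the set of accumulation points of $e$ below $\sup(e)$. Three results are quoted.

\begin{fact}\label{facts}
$1)$ \emph{(The revised GCH \cite{460}.)} If $\Lambda\le\chi$ and $\Lambda$ is an uncountable strong limit, then $\bfU_\sigma(\chi)=\chi$ for all large enough regular $\sigma<\Lambda$.

\noindent $2)$ \emph{(\cite[4.4]{351}.)} If $\rho$ is regular, the limit ordinals below $\rho^+$ of cofinality $<\rho$ form a union of $\rho$ sets, each carrying a \emph{coherent} sequence $\LL e_\delta\RR$. This means that $e_\delta$ is a club of $\delta$ of order type $\le\rho$, and $e_\delta\cap\gamma=e_{\delta'}\cap\gamma$ whenever $\gamma\in\acc(e_\delta)\cap\acc(e_{\delta'})$.

\noindent $3)$ \emph{(See \cite[\S4]{CFM}.)} If $\chi$ is singular and $\square_\chi$ holds, there are unbounded sets $A_\xi\subseteq\chi$ $(\xi<\chi^+)$ such that for each $\zeta<\chi^+$ the sets $A_\xi$ $(\xi<\zeta)$ have pairwise disjoint non-empty end segments.
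\end{fact}

A family witnessing $\bfU_\sigma(\chi)$ can be closed under subsets of size $\sigma$, at the cost of a factor $2^\sigma$. After that, each member of $[\chi]^\sigma$ \emph{includes} a member of the family.

\begin{observation}\label{when}
$1)$ If $\mu\ge\beth_\omega$, then \ref{main1}$(A)(c)$ holds for all large enough regular $\kappa<\beth_\omega$.

\noindent $2)$ Assume SCH, $\kappa$ regular and $2^\kappa\le\mu$. If \ref{main1}$(A)(c)$ fails, then $2^\mu$ is the successor of a cardinal of cofinality $\kappa$.
\end{observation}

\begin{proof}
1) $\bfU_\kappa$ is monotone. If $2^\mu$ is a successor, apply \ref{facts}(1) to its predecessor. Otherwise, since $\cf(2^\mu)>\aleph_0$, one threshold $\beth_n$ in \ref{facts}(1) serves unboundedly many $\chi<2^\mu$.

2) SCH gives $\chi^\kappa\le2^\kappa+\chi^+$. So a failure must be at a $\chi$ with $2^\mu=\chi^+$. If $\cf(\chi)\ne\kappa$, each subset of $\chi$ of order type $\kappa$ is bounded, and then $\bfU_\kappa(\chi)\le\sum_{\alpha<\chi}|\alpha|^\kappa\le\chi$.
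\end{proof}

The next two results are from \cite[\S1]{775}; see also \cite[\S2]{CIR}. They extend Kunen's proof that $\diamondsuit^-$ implies $\diamondsuit$. We include the proofs.

\begin{claim}\label{sep}
If $\theta$ is $\mu$-small and $P\subseteq{}^\mu\theta$ has size $<2^\mu$, then some $\varrho\in{}^\mu\theta$ agrees with each member of $P$ at some point.
\end{claim}

\begin{proof}
Let $\sigma$ be as in \ref{def}(4), and let $\clU$ witness $\bfU_\sigma(\mu)=\mu$. Let $\LL(a_\eps,v_\eps):\eps<\mu\RR$ list the pairs $(a,v)$ with $a\in\clU$ and $v$ a partial function from ${}^a2$ to $\theta$ of size $\le\sigma$. For $h\in{}^\mu2$ put $\varrho_h(\eps)=v_\eps(h\rest a_\eps)$, or $0$ if this is undefined. For $\nu\in P$ let $X_\nu$ be the set of $h$ such that $\varrho_h$ agrees with $\nu$ nowhere. It suffices to prove $|X_\nu|\le2^\sigma$, since then some $h$ lies in no $X_\nu$.

Suppose $|X_\nu|>2^\sigma$. By induction on $i<\sigma$ choose $h_i,h'_i\in X_\nu$ and $\zeta_i<\mu$ such that $h_i,h'_i$ agree on $\{\zeta_j:j<i\}$ and differ at $\zeta_i$. The $\zeta_i$ are distinct, so some $a\in\clU$ contains $\sigma$ of them. For those $i$ the pairs $(h_i\rest a,h'_i\rest a)$ are distinct. Hence $\{h\rest a:h\in X_\nu\}$ has size $\ge\sigma$, and some $v_\eps$ with $a_\eps=a$ maps a part of it onto $\theta$. Then $\varrho_h(\eps)=\nu(\eps)$ for some $h\in X_\nu$, a contradiction.
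\end{proof}

\begin{definition}
Let $\lambda=\cf(2^\mu)$. A ladder system $\bar C$ on $S\subseteq S^\lambda_\kappa$ \emph{has short lists} when there are sets $\clL_\delta\subseteq{}^{C_\delta}(2^\mu)$ of size $<2^\mu$ such that, for each $G:\lambda\to2^\mu$, stationarily many $\delta\in S$ satisfy $G\rest C_\delta\in\clL_\delta$.
\end{definition}

\begin{lemma}\label{lists}
If $\bar C$ has short lists and $\theta$ is $\mu$-small, then $\BB(\bar C,2^\mu,\theta)$.
\end{lemma}

\begin{proof}
Fix $\pi_\eps:2^\mu\to2^\mu$ $(\eps<\mu)$ such that $x\mapsto\LL\pi_\eps(x):\eps<\mu\RR$ is onto ${}^\mu(2^\mu)$. Let the $F_\delta$ be given. By \ref{sep} choose $\varrho_\delta\in{}^\mu\theta$ which, for each $y\in\clL_\delta$, agrees somewhere with $\LL F_\delta(\pi_\eps\circ y):\eps<\mu\RR$.

We claim that $\LL\varrho_\delta(\eps):\delta\in S\RR$ is as required for some $\eps$. If not, for each $\eps$ there are $f_\eps:\lambda\to2^\mu$ and a club $E_\eps$ with $F_\delta(f_\eps\rest C_\delta)\ne\varrho_\delta(\eps)$ for all $\delta\in S\cap E_\eps$. Choose $G$ with $\pi_\eps\circ G=f_\eps$ for all $\eps$. As $\lambda>\mu$, some $\delta\in S\cap\bigcap_\eps E_\eps$ has $G\rest C_\delta\in\clL_\delta$. This contradicts the choice of $\varrho_\delta$.
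\end{proof}

\section{The Black Box for all colorings}

\begin{proof}[Proof of \ref{main1}]
By \ref{lists} it suffices to find $A$ such that $\bar C^A$ has short lists. Let $\LL\Upsilon_\alpha:\alpha<\lambda\RR$ be increasing and cofinal in $2^\mu$, with $\Upsilon_0\ge\kappa$. For each $G:\lambda\to2^\mu$, club many $\delta$ satisfy $G[\delta]\subseteq\Upsilon_\delta$. So if $\chi^\kappa<2^\mu$ for all $\chi<2^\mu$, we can take $A=\kappa$ and $\clL_\delta={}^{C_\delta}\Upsilon_\delta$.

In general, let $\LL\beta_{\delta,i}:i<\kappa\RR$ list $C_\delta$ in increasing order. By $(A)(c)$ choose $\clU_\delta\subseteq[\kappa\times\Upsilon_\delta]^\kappa$ of size $<2^\mu$ such that each member of $[\kappa\times\Upsilon_\delta]^\kappa$ includes a member of $\clU_\delta$. As $2^\kappa\le\mu$, there are $\pi_A:2^\mu\to2^\mu$ $(A\in[\kappa]^\kappa)$ such that $x\mapsto\LL\pi_A(x):A\in[\kappa]^\kappa\RR$ is onto ${}^{[\kappa]^\kappa}(2^\mu)$. Let $\clL^A_\delta$ consist of the maps
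\[
\beta_{\delta,i}\mapsto\pi_A(u(i))\qquad(i\in A),
\]
where $u\in\clU_\delta$ is a function with domain $A$.

Suppose that for each $A$ these lists fail, as shown by a function $G_A$ and a club $E_A$. Choose $G$ with $\pi_A\circ G=G_A$ for all $A$. Then choose $\delta\in S\cap\bigcap_AE_A$ with $G[\delta]\subseteq\Upsilon_\delta$. The set $\{(i,G(\beta_{\delta,i})):i<\kappa\}$ includes some $u\in\clU_\delta$. For $A=\dom(u)$ we get $G_A\rest C^A_\delta\in\clL^A_\delta$, contradicting $\delta\in E_A$.
\end{proof}

\begin{remark}\label{recover}
If $\theta=\theta^\kappa$, then $\BB(\bar C,2^\mu,\theta)$ gives the conclusion of $\boxplus$ for $\bar C$. Indeed, choose surjections $j_\beta:2^\mu\to{}^{C^\bullet_\beta}(2^\mu)$, and use the coloring
\[
y\mapsto\LL F_\beta(j_\beta(y(\beta))):\beta\in C_\delta\RR,
\]
which has at most $\theta$ values. Given $\eta$, apply the black box to an $f$ with $j_\beta(f(\beta))=\eta\rest C^\bullet_\beta$ for all $\beta$.
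\end{remark}

\begin{proof}[Proof of \ref{main3}]
By \ref{facts}(1), $\theta$ is $\mu$-small, and every large enough regular $\sigma<\beth_\omega(\kappa+\theta)$ satisfies $\kappa<\sigma$, $2^\sigma<\rho$ and $\bfU_\sigma(\rho)=\rho$. Fix such a $\sigma$, and $S$ as in $(B)$. By \ref{lists} it suffices to find a closed ladder system on $S$ with short lists.

\begin{enumerate}
\item[$(*)_1$] There are a stationary $T\subseteq S^\lambda_\sigma$ and a coherent $\LL e_\delta:\delta\in T\RR$ such that, for $\delta\in T$, $\otp(e_\delta)=\sigma$ and $S\cap\delta$ is stationary in $\delta$.
\end{enumerate}
[Why? By \ref{facts}(2) or $\square_\rho$, there is a coherent sequence on a stationary set of reflection points of cofinality $\sigma$. Shrink this set so that the order type is a constant $\tau$. Fix a club of $\tau$ of order type $\sigma$, and keep only those members of each $e_\delta$ whose position lies in it. Coherence is preserved.]

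\smallskip
Let $W=\bigcup_{\delta\in T}\acc(e_\delta)$. For $\gamma\in W$ let $e_\gamma=e_\delta\cap\gamma$, for any $\delta\in T$ with $\gamma\in\acc(e_\delta)$. For $\gamma\in S$ let $C_\gamma$ be a club of $\gamma$ of order type $\kappa$, included in $e_\gamma$ if $\gamma\in W$. We also fix:
\begin{itemize}
\item a list $\LL y_\xi:\xi<\lambda\RR$ of the partial functions from $\lambda$ to $\lambda$ of size $<\sigma$;
\item one-to-one maps $\pi_\alpha:\alpha\to\rho$, for $\alpha<\lambda$;
\item $\clU\subseteq[\sigma\times\rho]^\sigma$ of size $\rho$, such that each member of $[\sigma\times\rho]^\sigma$ includes a member of $\clU$.
\end{itemize}
For $\gamma\in S\cap W$ and $u\in\clU$ let
\begin{enumerate}
\item[$(*)_2$] $y_{\gamma,u}=\bigcup\big\{y_\xi:\text{for some }\alpha\in e_\gamma,\ \xi<\alpha\text{ and }(\otp(e_\gamma\cap\alpha),\pi_\alpha(\xi))\in u\big\}$.
\end{enumerate}
Let $\clL_\gamma$ consist of the restrictions to $C_\gamma$ of those $y_{\gamma,u}$ which are functions with domain $e_\gamma$. For $\gamma\in S\setminus W$ let $\clL_\gamma=\varnothing$. So $|\clL_\gamma|\le\rho<2^\mu$.

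Let $G:\lambda\to\lambda$ and a club $E\subseteq\lambda$ be given. For $\beta\in W$ choose $k(\beta)$ with $y_{k(\beta)}=G\rest e_\beta$. Pick $\delta\in T\cap\acc(E)$ closed under $k$. For $\beta\in\acc(e_\delta)$, let $\beta^*$ be the first member of $e_\delta$ above both $\beta$ and $k(\beta)$, and put
\[
z(\beta)=\big(\otp(e_\delta\cap\beta^*),\ \pi_{\beta^*}(k(\beta))\big)\in\sigma\times\rho .
\]
From $z(\beta)$ we recover $\beta^*$, then $k(\beta)$, then $e_\beta$ and $\beta$. So $z$ is one-to-one, and its range includes some $u\in\clU$. The set $X=z^{-1}[u]$ has size $\sigma$, hence is unbounded in $\delta$.

Since $S\cap\delta$ is stationary in $\delta$, there is $\gamma\in S\cap E\cap\acc(X)$ closed under $\beta\mapsto\beta^*$. Then $\gamma\in\acc(e_\delta)$, so $e_\gamma=e_\delta\cap\gamma$. The indices $\xi$ occurring in $(*)_2$ are therefore exactly the $k(\beta)$ with $\beta\in X\cap\gamma$. Hence
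\[
y_{\gamma,u}=\bigcup_{\beta\in X\cap\gamma}G\rest e_\beta=G\rest e_\gamma ,
\]
and $G\rest C_\gamma\in\clL_\gamma$.
\end{proof}

\begin{proof}[Proof of \ref{exist}]
If $(a)$ fails for $\mu$, then $\chi^\kappa<2^\mu$ for all $\chi<2^\mu$. Apply the last sentence of \ref{main1} to any closed ladder system on $S^{\cf(2^\mu)}_\kappa$. If $(b)$ fails, apply \ref{main3}.
\end{proof}

\section{Meeting requirements on a non-reflecting set}

In this section GCH holds, $\kappa=\cf(\chi)<\chi$ and $\lambda=\chi^+$. We fix a non-decreasing sequence $\LL\chi_i:i<\kappa\RR$ of cardinals in $(\kappa,\chi)$ with limit $\chi$. We also fix an abelian group $B$ of size $\chi$, with subgroups $B_i$ of size $\le\chi_i$. In forcing, $q\ge p$ means that $q$ is stronger.

\begin{definition}\label{req}
1) Let $\bar\gamma=\LL\gamma_i:i<\kappa\RR$ be increasing continuous with limit $\delta$, and let $\bar b\in{}^\kappa B$. Then $\st(\bar\gamma,\bar b):\delta\to B$ is $0$ below $\gamma_0$ and is $b_i$ on $[\gamma_i,\gamma_{i+1})$.

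\noindent 2) For $\delta\in S^\lambda_\kappa$, let $\clR_\delta$ be the family of sets $R\subseteq{}^\delta B$ such that:
\begin{enumerate}[(a)]
\item If $H\in R$, $H'\in{}^\delta B$, and $H'-H$ is constant on an end segment of $\delta$, then $H'\in R$.
\item For each $H\in{}^\delta B$ and each $\bar\gamma$ as in (1), there is $\bar b\in\prod_{i<\kappa}B_i$ with $H+\st(\bar\gamma,\bar b)\in R$.
\end{enumerate}
Note that ${}^\delta B\in\clR_\delta$. The family $\clR_\delta$ is always computed in the ground model $\bfV$.

\noindent 3) A set $s\subseteq S^\lambda_\kappa$ is \emph{sparse} when each limit ordinal below $\lambda$ has a club disjoint from $s$.
\end{definition}

\begin{theorem}\label{iter}
There is a forcing $\bbP$ which preserves cofinalities and GCH, adds no sequences of ordinals of length $\le\chi$, and adds a stationary sparse $S\subseteq S^\lambda_\kappa$ with the following property in $\bfV^\bbP$. For every $\LL R_\delta:\delta\in S\RR$ with $R_\delta\in\clR_\delta$, some $H:\lambda\to B$ satisfies $H\rest\delta\in R_\delta$ for all $\delta\in S$.
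\end{theorem}

The proof takes the rest of this section.

\begin{claim}\label{bounded}
Let $s$ be sparse and $R_\delta\in\clR_\delta$ for $\delta\in s$. For each $\gamma<\lambda$ there is $H:\gamma\to B$ such that $H\rest\delta\in R_\delta$ whenever $\delta\in s$ and $\delta\le\gamma$.
\end{claim}

\begin{proof}
We use induction on $\gamma$; only limits need an argument. Choose an increasing continuous $\LL\gamma_i:i<\cf(\gamma)\RR$ with limit $\gamma$, with $\gamma_0=0$ and no term in $s$. On $[\gamma_i,\gamma_{i+1})$ copy a function that works for $\gamma_{i+1}$. Each $\delta\in s\cap\gamma$ lies strictly inside one of these intervals, so it is handled by \ref{req}(2)(a). If $\gamma\in s$, add a step function given by \ref{req}(2)(b). By (a) this does no harm below $\gamma$.
\end{proof}

\begin{definition}\label{P}
By induction on $\zeta\le\lambda^+$ we define $\bbP_\zeta$. For $\zeta<\lambda^+$ we also choose a $\bbP_\zeta$-name $\LL\dot R^\zeta_\delta:\delta\in S^\lambda_\kappa\RR$ for a member of $\prod_\delta\clR_\delta$. A condition in $\bbP_\zeta$ is $p=(\gamma^p,s^p,\LL H^p_\xi:\xi\in u^p\RR)$, where:
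\begin{enumerate}[(a)]
\item The \emph{height} $\gamma^p$ is below $\lambda$, and $s^p\subseteq\gamma^p$ is sparse.
\item The \emph{support} $u^p\subseteq\zeta$ has size $\le\chi$.
\item $H^p_\xi$ is a function from an ordinal $\le\gamma^p$ to $B$.
\item For $\xi\in u^p$, the restriction $p\rest\xi$ (omit the coordinates $\ge\xi$) is in $\bbP_\xi$. It forces $H^p_\xi\rest\delta\in\dot R^\xi_\delta$ whenever $\delta\in s^p$ and $\delta\le\dom(H^p_\xi)$.
\end{enumerate}
We let $p\le q$ when $\gamma^p\le\gamma^q$, $s^q\cap(\gamma^p+1)=s^p$, $u^p\subseteq u^q$, and $H^p_\xi\subseteq H^q_\xi$ for $\xi\in u^p$. We call $p$ \emph{flat} when every $H^p_\xi$ has domain $\gamma^p$. Let $\bbP=\bbP_{\lambda^+}$.
\end{definition}

If $p\in\bbP_\zeta$ and $p\rest\xi\le q\in\bbP_\xi$, let $q*p$ be $q$ together with the coordinates $\ge\xi$ of $p$. This is a condition above both, because $s^q$ has no new points $\le\gamma^p$. So $\bbP_\xi$ is a complete suborder of $\bbP_\zeta$.

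Two conditions with the same $\gamma$ and $s$, which agree on their common support, are compatible. As $\lambda^\chi=\lambda$, the $\Delta$-system lemma shows that $\bbP$ is $\lambda^+$-cc. Also $|\bbP|=\lambda^+$ and $|\clR_\delta|\le\lambda^+$. So by the usual bookkeeping we may assume that every member of $\prod_\delta\clR_\delta$ in $\bfV^\bbP$ is named at some stage.

\begin{claim}\label{union}
Let $j<\lambda$ be a limit ordinal and $\LL p_i:i<j\RR$ be increasing in $\bbP_\zeta$. Suppose the sequence of heights is continuous, and each $\dom(H^{p_i}_\xi)$ is one of these heights. Then the coordinatewise union $p$ is a condition above all the $p_i$. It is flat if cofinally many $p_i$ are flat.
\end{claim}

\begin{proof}
The set $K=\{\gamma^{p_i}:i<j\}\cup\{\gamma^p\}$ is closed. By the definition of the order it is disjoint from $s^p$. So $s^p$ is sparse: below $\gamma^p$ use the $p_i$, and at $\gamma^p$ use $K$, unless the heights are eventually constant.

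Each $\dom(H^p_\xi)$ lies in $K$. So if $\delta\in s^p$ and $\delta\le\dom(H^p_\xi)$, then $\delta<\dom(H^{p_i}_\xi)$ for some $i$. Clause \ref{P}(d) follows by induction on $\xi$. The last sentence is clear.
\end{proof}

\begin{claim}\label{flat}
The flat conditions are dense in $\bbP_\zeta$, and the intersection of $\chi$ dense open subsets of $\bbP_\zeta$ is dense.
\end{claim}

\begin{proof}
The second statement follows from the first by \ref{union}. We prove the first by induction on $\zeta$. Let $p\in\bbP_\zeta$. The cases $\zeta=0$ and $\cf(\zeta)\ge\lambda$ are immediate.

\smallskip\noindent
\textbf{Case 1:} $\zeta=\xi+1$. We may assume $\xi\in u^p$. Choose an increasing sequence of flat $q_n\in\bbP_\xi$ above $p\rest\xi$, such that $q_{n+1}$ decides $\dot R^\xi_\delta$ for all $\delta\in s^{q_n}$. Their union $q$ is flat, and decides $\dot R^\xi_\delta$ for all $\delta\in s^q$. Let $H:\gamma^q\to B$ be given by \ref{bounded} for the decided values. Replace its initial segment on $\dom(H^p_\xi)$ by $H^p_\xi$, and adjoin the result to $q$ at the coordinate $\xi$. Clause \ref{P}(d) holds for $\delta\le\dom(H^p_\xi)$ because of $p$, and for larger $\delta$ by \ref{req}(2)(a).

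\smallskip\noindent
\textbf{Case 2:} $\zeta$ is a limit and $\cf(\zeta)<\lambda$. Let $\LL\zeta_i:i<\cf(\zeta)\RR$ be increasing continuous with limit $\zeta$. Choose increasing flat $q_i\in\bbP_{\zeta_i}$ with $q_i\ge p\rest\zeta_i$. At successors extend $q_i*(p\rest\zeta_{i+1})$, and at limits take unions. The union of all the $q_i$ is as required.
\end{proof}

Hence $\bbP$ adds no sequences of length $\le\chi$, and it preserves cofinalities and GCH. We can always raise the height of a condition, or put empty functions at new coordinates, and then pass to a flat extension. So the generic $H_\xi=\bigcup_pH^p_\xi$ has domain $\lambda$. The generic set $S=\bigcup_ps^p$ is sparse, and $H_\xi\rest\delta\in R^\xi_\delta$ for all $\delta\in S$. Only the following remains.

\begin{claim}
$S$ is stationary in $\bfV^\bbP$.
\end{claim}

\begin{proof}
Let $p$ force that $\dot E$ is a club of $\lambda$. We shall choose an increasing continuous $\bar\gamma=\LL\gamma_i:i<\kappa\RR$, and $\subseteq$-increasing sets $w_i\subseteq\lambda^+$ with $|w_i|\le\chi_i$.

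Let $T_i$ be the set of $t:\lambda^+\times i\to B$ such that $t(\xi,j)\in B_j$, and $t(\xi,j)=0$ for $\xi\notin w_j$. By GCH, $|T_i|<\chi$. For $t\in T_i$ we use the following notation.
\begin{itemize}
\item $t|j=t\rest(\lambda^+\times j)$ and $t[\xi]=t\rest(\xi\times i)$.
\item $\st_{t,\xi}(\alpha)=t(\xi,j)$, where $j<i$ is largest with $\gamma_j\le\alpha$. The value is $0$ if there is no such largest $j$.
\end{itemize}
A family of conditions $\LL p_t:t\in T_i\RR$ is \emph{balanced} when all its members have the same $\gamma$ and $s$, and for each $\xi$ both the truth value of ``$\xi\in u^{p_t}$'' and the function $H^{p_t}_\xi-\st_{t,\xi}$ (with domain $\dom(H^{p_t}_\xi)$) depend only on $t[\xi]$. In that case $t[\zeta]=t'[\zeta]$ implies $p_t\rest\zeta=p_{t'}\rest\zeta$.

By induction on $i<\kappa$ we arrange:
\begin{enumerate}
\item[$(*)_1$] $\LL p_t:t\in T_i\RR$ is a balanced family of flat conditions of height $\gamma_i$, above $p$.
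\item[$(*)_2$] $p_t\ge p_{t|j}$ for $j<i$.
\item[$(*)_3$] If $i=j+1$, then $w_j\subseteq u^{p_t}$ and $p_t$ forces $\dot E\cap[\gamma_j,\gamma_i)\ne\varnothing$.
\end{enumerate}
For $i=0$ take any flat extension of $p$. For limit $i$ let $p_t$ be the union of the $p_{t|j}$.

Once level $i$ is built, write the union of its supports as an increasing union $\bigcup_{k<\kappa}u_{i,k}$ with $|u_{i,k}|\le\chi_k$. Put $w_i=\bigcup_{j\le i}u_{j,i}$. This ensures that $w=\bigcup_{i<\kappa}w_i$ includes all the supports.

\smallskip\noindent
\textbf{The successor step.} List $T_{i+1}$ as $\LL t_\eps:\eps<\chi\RR$, with each member appearing unboundedly often. We build balanced families $\LL q^\eps_t:t\in T_{i+1}\RR$, increasing with $\eps\le\chi$. Start with $q^0_t=p_{t|i}$, and take unions at limits.

At step $\eps$ let $t^*=t_\eps$. Choose a flat $r\ge q^\eps_{t^*}$ with $w_i\subseteq u^r$, which forces some ordinal of $[\gamma_i,\gamma^r)$ into $\dot E$. Let $q^{\eps+1}_t$ have height $\gamma^r$ and set $s^r$, with these coordinates:
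\begin{itemize}
\item If $t[\xi]=t^*[\xi]$, the coordinate $\xi$ is present iff $\xi\in u^r$, and then it is $H^r_\xi-\st_{t^*,\xi}+\st_{t,\xi}$.
\item Otherwise the coordinate $\xi$ is as in $q^\eps_t$.
\end{itemize}
So $q^{\eps+1}_{t^*}=r$. For $t\ne t^*$, let $\zeta$ be least with $t(\zeta,\cdot)\ne t^*(\zeta,\cdot)$. Below $\zeta$ we have copied $r$. At $\zeta$ we have added a function which can change its value only at the $\gamma_j$ with $j\le i$. These points form a closed set disjoint from $s^r$. So the added function is constant on an end segment of each $\delta\in s^r$, and by \ref{req}(2)(a) we have a condition $r'\in\bbP_{\zeta+1}$. By balance, $r'\ge q^\eps_t\rest(\zeta+1)$. Hence $q^{\eps+1}_t=r'*q^\eps_t$ is a condition above $q^\eps_t$.

The new family is visibly balanced. The domain of each of its functions is the current height or an earlier one, so \ref{union} applies at limits. Each $q^\chi_t$ is flat, since $q^{\eps+1}_t$ is flat whenever $t_\eps=t$. Put $p_t=q^\chi_t$.

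\smallskip\noindent
\textbf{The final condition.} Let $\delta=\sup_i\gamma_i$. Let $q_0\in\bbP_0$ have height $\delta+1$, with $s^{q_0}$ consisting of $\delta$ and all the points of the sets $s^{p_t}$. This set is sparse, as it misses $\{\gamma_i:i<\kappa\}$.

Let $\LL\xi_\eps:\eps<\eps_*\RR$ list $w$ in increasing order, and let $\xi_{\eps_*}=\lambda^+$. We define $t:\lambda^+\times\kappa\to B$ row by row, with zero rows outside $w$, so that each $t|i$ is in $T_i$. Together with it we choose increasing flat $q_\eps\in\bbP_{\xi_\eps}$ $(\eps\le\eps_*)$ such that:
\begin{enumerate}
\item[$(*)_4$] $q_\eps\ge p_{t'}\rest\xi_\eps$ whenever $i<\kappa$ and $t'\in T_i$ agrees with $t$ on $\xi_\eps\times i$.
\end{enumerate}
We have $q_0$, and at limits we take unions.

Given $q_\eps$, let $\xi=\xi_\eps$. For large $i$, consider the $t'\in T_i$ which agree with $t$ on $\xi\times i$. By balance, $K_i=H^{p_{t'}}_\xi-\st_{t',\xi}$ does not depend on $t'$. The $K_i$ increase to a function $K:\delta\to B$.

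Extend $q_\eps$ to $q'\in\bbP_\xi$ deciding $\dot R^\xi_\delta$, say as $R$. By \ref{req}(2)(b) choose $\bar b$ with $K+\st(\bar\gamma,\bar b)\in R$. Let $t(\xi,j)=b_j$ if $\xi\in w_j$, and $t(\xi,j)=0$ otherwise. This changes only boundedly many $b_j$, so
\[
H=K+\st(\bar\gamma,t(\xi,\cdot))\in R .
\]
Moreover, for large $i$, $H\rest\gamma_i=H^{p_{t'}}_\xi$ for each $t'\in T_i$ agreeing with $t$ on $(\xi+1)\times i$. So $q'$, with $H$ at the coordinate $\xi$, is a condition: \ref{P}(d) holds at $\delta$ by the choice of $\bar b$, and below $\delta$ by $(*)_4$. Let $q_{\eps+1}\in\bbP_{\xi+1}$ be a flat extension of it.

Finally $q_{\eps_*}\ge p_{t|i}$ for all $i$. By $(*)_3$ it forces $\delta\in\dot E\cap S$.
\end{proof}

This completes the proof of \ref{iter}.

\section{Can the Black Box fail at $\cf(2^\mu)$?}

Assume \ref{main2}$(A)$. By \ref{facts}(3) there are increasing cofinal maps $\eta_\xi:\kappa\to\chi$ $(\xi<\lambda)$, any $\chi$ of which have pairwise disjoint tails. As $2^\kappa<\lambda$, we may pass to $\lambda$ of them and assume
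\[
\eta_\xi(i)<\chi_i\qquad(\xi<\lambda,\ i<\kappa),
\]
for one non-decreasing sequence of cardinals $\chi_i\in(\mu,\chi)$ with limit $\chi$.

Let $B$ be the group of finite subsets of $\mu^+\times\chi$ under symmetric difference. Let $B_i$ consist of the finite subsets of $\mu^+\times\chi_i$. Let $\bbP$ be given by \ref{iter} for these data.

We need a second forcing $\bbQ\in\bfV$, of the usual kind for uniformization. It will make $2^\mu=\lambda$, and will code each of its own names for a member of ${}^\kappa2$ by a member of $\prod_iB_i$.

\begin{definition}
By induction on $\alpha\le\mu^+$ we define $\bbQ_\alpha$, ordered by inclusion. For $\alpha<\mu^+$ we also fix a list $\LL\dot d^\alpha_\xi:\xi<\lambda\RR$ of the nice $\bbQ_\alpha$-names for members of ${}^\kappa2$.

A condition in $\bbQ_\alpha$ is a partial function $q$ from $\alpha\times\chi$ to $2$, of size $<\mu$, such that for all $\beta<\alpha$ and $\xi<\lambda$:
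\begin{enumerate}[(a)]
\item $q\rest\beta=q\rest(\beta\times\chi)$ belongs to $\bbQ_\beta$.
\item If $(\beta,\eta_\xi(i))\in\dom(q)$ for unboundedly many $i<\kappa$, then this holds for all large $i$, and $q\rest\beta$ forces that $q(\beta,\eta_\xi(i))=\dot d^\beta_\xi(i)$ for all large $i$.
\end{enumerate}
Let $\bbQ=\bbQ_{\mu^+}$. \emph{Row $\beta$} of $q$ is the set $\{a<\chi:(\beta,a)\in\dom(q)\}$.
\end{definition}

If the union of two conditions is a function, then it is a condition. This follows by induction on $\alpha$: if a row of the union meets $\eta_\xi$ unboundedly, then so does that row of one of the two. Hence $\bbQ_\beta$ is a complete suborder of $\bbQ_\alpha$ for $\beta<\alpha$. As $\mu^{<\mu}=\mu$, each $\bbQ_\alpha$ is $\mu^+$-cc. Since $|\bbQ_\alpha|\le\lambda=\lambda^\mu$, the lists of names exist. All finite partial functions are conditions, so $\bbQ$ adds a total function $\bfr:\mu^+\times\chi\to2$.

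\begin{claim}\label{Q}
$1)$ The intersection of $<\mu$ dense open subsets of $\bbQ$ is dense.

\noindent $2)$ For every $\bbQ$-name $\dot d$ for a member of ${}^\kappa2$ there are $\beta<\mu^+$ and $\xi<\lambda$ such that
\[
\Vdash_\bbQ\text{``}\,\bfr(\beta,\eta_\xi(i))=\dot d(i)\text{ for all large }i<\kappa\text{''}.
\]
\end{claim}

\begin{proof}
Let $M$ be an elementary submodel of a large $(\mathcal H(\Theta),\in)$, of size $\mu$ and closed under sequences of length $<\mu$. Let it include $\mu$ and contain all the relevant objects. Let $Z=M\cap\lambda$, and choose pairwise disjoint tails $Y_\xi$ of the ranges of the $\eta_\xi$, for $\xi\in Z$.

\begin{enumerate}
\item[$(*)_1$] If $\eta_\xi(i)\in M$ for unboundedly many $i$, then $\xi\in Z$.
\end{enumerate}
[Why? The set of these values belongs to $M$, and $\xi$ is the only index for which the range of $\eta_\xi$ includes it.]

\smallskip
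Call $q\in\bbQ\cap M$ \emph{saturated} when each of its rows, for each $\xi\in Z$, either includes $Y_\xi$ or is disjoint from it.

\begin{enumerate}
\item[$(*)_2$] The union of an increasing sequence of $<\mu$ saturated conditions is a saturated condition.
\end{enumerate}
[Why? The union is in $M$. We check (a) and (b) by induction on $\beta$. If row $\beta$ of the union meets $\eta_\xi$ unboundedly, then $\xi\in Z$ by $(*)_1$, and the row meets $Y_\xi$. So row $\beta$ of some member of the sequence includes $Y_\xi$, and (b) is inherited from that member.]

\begin{enumerate}
\item[$(*)_3$] If $\alpha\in M$, $\alpha\le\mu^+$ and $q\in\bbQ_\alpha\cap M$, then $q$ has a saturated extension in $\bbQ_\alpha$.
\end{enumerate}
We prove this by induction on $\alpha$. Note first that, by $(*)_2$, it allows us to find a saturated extension in any $<\mu$ given dense open subsets of $\bbQ_\alpha$ which belong to $M$.

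The case $\alpha=0$ is trivial. If $\cf(\alpha)\ge\mu$, then $q\in\bbQ_\beta$ for some $\beta\in M\cap\alpha$. If $\alpha$ is a limit of cofinality $<\mu$, take an increasing continuous $\LL\alpha_i:i<\cf(\alpha)\RR\in M$ with limit $\alpha$. Choose increasing saturated $q_i\in\bbQ_{\alpha_i}$ with $q_i\supseteq q\rest\alpha_i$, and use $(*)_2$ at limits and at the end.

Let $\alpha=\beta+1$, and let $x$ be row $\beta$ of $q$. The set $I=\{\xi\in Z:Y_\xi\cap x\ne\varnothing\}$ has size $<\mu$. So some saturated $q'\in\bbQ_\beta$ extending $q\rest\beta$ decides $\dot d^\beta_\xi(i)$ for all $\xi\in I$ and $i<\kappa$. Extend $q'\cup q$ by giving $(\beta,\eta_\xi(i))$ the decided value, whenever $\xi\in I$ and $\eta_\xi(i)\in Y_\xi\setminus x$.

Suppose the new row meets $\eta_\xi$ unboundedly. Then $\xi\in I$, by $(*)_1$ and the disjointness of the tails. If $x$ already met $\eta_\xi$ unboundedly, (b) is inherited from $q$. Otherwise (b) holds by our choice of values. So we have a saturated condition, and $(*)_3$ is proved.

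\smallskip
Part (1) follows. For (2), the chain condition shows that $\dot d$ is forced to equal some $\dot d^\beta_\xi$. Given $q$, take $M$ containing $q$, $\beta$ and $\xi$. Put a point of $Y_\xi$ into row $\beta$, and pass to a saturated extension. By (b), this extension forces the required statement.
\end{proof}

\begin{proof}[Proof of \ref{main2}]
We force with $\bbP\times\bbQ$. Since $\bbP$ adds no sequences of length $\le\chi$, the forcing $\bbQ$ has the same antichains in $\bfV^\bbP$ as in $\bfV$. So over $\bfV^\bbP$ it is still $\mu^+$-cc and adds no sequences of length $<\mu$. Hence cofinalities are preserved, $\mu^{<\mu}=\mu$ still holds, and the set $S$ of \ref{iter} stays stationary.

Counting names gives $2^\mu\le\lambda$. By density, the sequences $\LL\bfr(\beta,a):\beta<\mu\RR$ for $a<\chi$ are distinct, so $2^\mu\ge\chi$. As $\cf(2^\mu)>\mu>\cf(\chi)$, we get $2^\mu=\lambda$.

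For $(B)(b)$, work in $\bfV^\bbP$. For $\delta\in S$ let $\dot C_\delta,\dot c_\delta$ be nice $\bbQ$-names, forced to be an unbounded subset of $\delta$ and a function from it to $2$. Each single pair $(\dot C_\delta,\dot c_\delta)$ has size $\le\chi$, so it belongs to $\bfV$. For a function $H$ into $B$, let $\dot g_H$ name the function
\[
\alpha\mapsto\sum_{x\in H(\alpha)}\bfr(x)\pmod 2 .
\]
In $\bfV$, let $R_\delta$ be the set of $H\in{}^\delta B$ such that
\[
\Vdash_\bbQ\text{``}\,\dot g_H+\dot c_\delta\text{ takes each of the values $0,1$ on an unbounded subset of }\dot C_\delta\text{''}.
\]

We check that $R_\delta\in\clR_\delta$. If $H'-H$ is eventually constant, then $\dot g_{H'}-\dot g_H$ is forced to be eventually constant. This gives \ref{req}(2)(a).

For \ref{req}(2)(b), let $H$ and $\bar\gamma$ be given. Let $\dot I$ name the unbounded set of $i<\kappa$ such that $\dot C_\delta$ meets $[\gamma_i,\gamma_{i+1})$. For $i\in\dot I$, let $\dot\alpha_i$ be the first point of this intersection, and let $\dot\eps_i$ be the parity of the ordinal $\otp(\dot I\cap i)$. Put
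\[
\dot d(i)=\dot g_H(\dot\alpha_i)+\dot c_\delta(\dot\alpha_i)+\dot\eps_i\pmod 2
\]
for $i\in\dot I$, and $\dot d(i)=0$ otherwise. Take $\beta,\xi$ from \ref{Q}(2), and let $b_i=\{(\beta,\eta_\xi(i))\}\in B_i$. For $H'=H+\st(\bar\gamma,\bar b)$ it is forced that
\[
\dot g_{H'}(\dot\alpha_i)+\dot c_\delta(\dot\alpha_i)=\dot\eps_i\quad\text{for all large }i\in\dot I .
\]
So $H'\in R_\delta$.

By \ref{iter}, there is $H:\lambda\to B$ in $\bfV^\bbP$ with $H\rest\delta\in R_\delta$ for all $\delta\in S$. In the final model, $g=g_H$ is as required.
\end{proof}

\begin{conclusion}\label{false}
If ZFC is consistent, then $\boxplus$ is not provable in ZFC.
\end{conclusion}

\begin{proof}
Apply \ref{main2} over $\mathbf L$ with $\kappa=\aleph_0$, $\mu=\aleph_3$ and $\chi=\aleph_\omega$. Let $\theta=\aleph_2$. In the extension $\theta^{2^\kappa}=\theta$, $\mu^\kappa=\mu$ and $\lambda=2^\mu$.

Let the ladders $C'_\delta$ $(\delta\in S)$ consist of successor ordinals. Let $C^\bullet_{\alpha+1}=\{\alpha\}$ and $F_{\alpha+1}(y)=\min(y(\alpha),1)$. For other $\beta$ let $C^\bullet_\beta=\varnothing$. Suppose the $C_\delta$ and $c_{\delta,\beta}$ are as in $\boxplus$. Apply \ref{main2}$(B)(b)$ to $c_\delta(\beta)=\min(c_{\delta,\beta},1)$, obtaining $g$. Then for $\eta(\alpha)=g(\alpha+1)$ the guess is wrong at every $\delta\in S$.
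\end{proof}

\begin{remark}
1) Clause \ref{main2}$(B)(b)$ already holds in the GCH model $\bfV^\bbP$. To see this, replace $\bfr$ by the constant function $1$, and let $b_i$ be empty or a singleton according to $d(i)$. So $\boxplus$ can also fail for $\mu=\chi$. For a suitable single ladder system, this case follows from the uniformization result of \cite[\S2]{667}.

\noindent 2) We point out where the argument for $\boxplus$ breaks down. In the proof of \cite[1.12]{1268}, step $\circledast_4$ yields the value $\varrho_i(\eps_i)$, while Definition 1.8 there asks for $\varrho_i(\eps)$ with a single $\eps$. Also, step $(*)_9$ in the proof of \cite[2.5]{1268} uses Definition 1.14 there with the roles of $\nu$ and $\varrho$ exchanged.
\end{remark}

\end{document}
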